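\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\D}{\mathscr{D}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\amb}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\Lotimes}{\otimes^{\mathrm L}}
\newcommand{\jmod}{\mbox{-}\mathbf{Mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Prim}{Prim}
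\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Cartier--Milnor--Moore up to Morita equivalence]{The Cartier--Milnor--Moore theorem for Hopf algebroids holds up to Morita equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a cocommutative conilpotent bialgebroid over a reduced finitely generated algebra $A$ in characteristic zero. Assume that $H$ is projective over $A$ and that its module of primitive elements is finitely generated. We prove that $H$ is monoidally Morita equivalent to the enveloping algebra of a projective Lie--Rinehart algebra, over a base with the same seminormalisation as $A$. No condition is imposed on the singularities. As an application, whenever the ring of differential operators on $A$ is a projective $A$-module, it is a left Hopf algebroid Morita equivalent to that of the normalisation, and the normalisation is bijective with locally free tangent sheaf.
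\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The graded projective case}
Let $k$ be a field of characteristic $0$ and $A$ a commutative $k$-algebra. The enveloping algebra $\U_A(L)$ of a Lie--Rinehart algebra is a cocommutative conilpotent bialgebroid. Moerdijk and Mr\v{c}un proved the converse for bialgebroids $H$ that are \emph{graded projective}, meaning that the subquotients of the primitive filtration are projective over $A$. In that case $\Prim(H)$ is projective and $H=\U_A(\Prim(H))$ \cite[Theorem~3.1]{MM}.

Kr\"ahmer and Mahaman discovered that projectivity of $H$ itself is not enough \cite{KM}. The ring $\D_A$ of differential operators on a singular monomial curve is a projective, cocommutative, conilpotent left Hopf algebroid, and its primitive elements do not generate it. They proposed extending the classification beyond the Moerdijk--Mr\v{c}un theorem and, following Sweedler \cite{Sw}, asked when $\D_A$ is a Hopf algebroid. We address the following form of the first problem.

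\begin{question}
What replaces the Cartier--Milnor--Moore theorem when $H$ is projective but not graded projective?
\end{question}

\subsection{The structure theorem}
The answer is that one has to allow the base to change. We write $A^{\sn}$ for the seminormalisation of $A$.

\begin{theorem}\label{main}
Let $A$ be a reduced finitely generated $k$-algebra. Let $H$ be a cocommutative conilpotent bialgebroid over $A$ which is projective as a left $A$-module and for which $\Prim(H)$ is finitely generated. Then there are a finitely generated subalgebra $B\subseteq A^{\sn}$ with $B^{\sn}=A^{\sn}$, a finitely generated projective Lie--Rinehart algebra $L$ over $B$, and a symmetric monoidal equivalence
\[
 (H\jmod,\otimes_A)\simeq(\U_B(L)\jmod,\otimes_B).
\]
If $A$ is seminormal, then $\Prim(H)$ is projective and $H=\U_A(\Prim(H))$.
\end{theorem}

In particular, $H$ is left and right Noetherian. Geometrically, $H$ consists of the distributions on a flat formal groupoid, and the theorem says that this groupoid is Morita equivalent to a smooth one. It is an infinitesimal analogue of Artin's theorem that a flat atlas of an algebraic stack can be replaced by a smooth atlas \cite{Ar}.

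\subsection{Differential operators}
Let $\wt A$ be the normalisation of $A$, and let $\D(\wt A,A)$ be the bimodule of differential operators that map $\wt A$ to $A$.

\begin{theorem}\label{maindiff}
For a reduced finitely generated $k$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $\D_A$ is a projective left $A$-module.
\item $\Der(\wt A)$ is projective over $\wt A$, and $\D(\wt A,A)$ is an invertible $\D_A$-$\D_{\wt A}$-bimodule that is projective over $A$.
\end{enumerate}
In this case $\wt A=A^{\sn}$, the ring $\D_A$ is a left Hopf algebroid, and its Morita equivalence with $\D_{\wt A}=\U_{\wt A}(\Der(\wt A))$ is monoidal. If the Zariski--Lipman conjecture holds for $\wt A$, then (1) and (2) are also equivalent to:
\begin{enumerate}
\item[(3)] $A$ is Cohen--Macaulay and $A^{\sn}$ is smooth.
\end{enumerate}
\end{theorem}

The Zariski--Lipman conjecture asserts that an algebra with projective module of derivations is smooth. It holds if $\wt A$ is regular in codimension two \cite{Fl2} or log canonical \cite{Dr,GK}. Hence (3) settles the projectivity of $\D_A$ for all affine semigroup algebras, a problem raised in \cite[Section~7.3]{KM}. The conjecture has recently been disproved in general \cite{OAI}, so the proviso cannot be dropped.

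\subsection{The basic example}
Let $A=k[s^2,s^3]\otimes k[t^2,t^3]$ and $H=k[s^2,s^3]\otimes\D_{k[t^2,t^3]}$. Then one can take $B=k[s^2,s^3,t]$ and $L=B\partial_t$. The cusp that is crossed by the orbits of $H$ disappears, and the other one survives. Our proof removes both cusps by passing to $A^{\sn}=k[s,t]$, and afterwards restores the one that should not have been removed.

\subsection{Earlier work and scope}
Morita equivalences between $\D_A$ and $\D_{\wt A}$ were found by Smith and Stafford and by Muhasky for cuspidal curves \cite{SS,Mu}. Ben-Zvi and Nevins extended them to Cohen--Macaulay varieties with smooth bijective normalisation \cite{BN}, and the implication (3)$\Rightarrow$(1) above is essentially theirs. For monomial curves, the equivalence is shown to be monoidal in \cite{KM}. These results start from a given smooth variety. In Theorem~\ref{main} no geometry is given: the orbits of $H$ may vary in dimension, need not be algebraic, and may have isotropy. On the negative side, Mahaman showed that $\D_A$ is not a bialgebroid for nodal curves \cite{Mah}.

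We do not treat non-reduced bases, positive characteristic, or bialgebroids that are not projective. In particular, Theorem~\ref{maindiff} leaves open whether $\D_A$ can be a Hopf algebroid without being projective.

\subsection{Structure of the paper}
Section~\ref{secconn} develops the basic tools. Section~\ref{secreg} proves a regularity criterion, using Hochschild homology and reduction modulo $p$. Section~\ref{secsimple} treats the case in which $A$ has no nontrivial $H$-stable ideals. This describes each source fibre of the formal groupoid of a general $H$, and Section~\ref{secsim} normalises these fibres simultaneously. Section~\ref{secdesc} completes the proof of Theorem~\ref{main} by descent, and Section~\ref{secdiff} deduces Theorem~\ref{maindiff}.

\subsection{Conventions}
Bialgebroids are as in \cite[Section~4]{KM}: the base is commutative, and source and target agree. We regard $H$ as an $A$-module by left multiplication, and write $\Delta(h)=h_{(1)}\otimes h_{(2)}$ and $h(a)=\varepsilon(ha)$. The primitive filtration is $A=H^0\subseteq H^1\subseteq\cdots$. If $A$ is reduced and Noetherian, $K$ is its total ring of fractions and $H_K=K\otimes_AH$. Strict henselisations are denoted by $A^{\sh}$.

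We use two standard facts about flat modules over a Noetherian ring. First, a bounded complex of flat modules in homological degrees $\ge0$ resolves a flat module if all its fibres are exact in positive degrees, and it is acyclic if all its fibres are. Second, let $U$ be the punctured spectrum of a local ring and $M$ a flat module. Then $M=\Gamma(U,M)$ if the depth is at least $2$, and $H^1(U,M)=0$ if it is at least $3$.

\section{Connected bialgebroids}\label{secconn}
This section explains how the action of $H$ restricts the singularities of $A$, and sets up the Morita context used throughout.

\subsection{Stable ideals}
We call a bialgebroid $H$ \emph{connected} if it is flat over $A$, cocommutative and conilpotent. From now on, all bialgebroids are connected. By flatness,
\begin{equation}\label{lead}
 \Delta(h)\in h\otimes1+H^{n-1}\otimes_AH\qquad(h\in H^n).
\end{equation}
We have $ha=h_{(1)}(a)h_{(2)}$. Together with cocommutativity, \eqref{lead} therefore gives $ha-ah\in H^{n-1}$, so $H$ acts by differential operators. By induction on $n$, it also gives
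\begin{equation}\label{twosided}
 h(a)\in HaH.
\end{equation}

An \emph{$H$-algebra} is a commutative algebra $T$ in $H\jmod$. Then $T\otimes_AH$, with the smash product, is a connected bialgebroid over $T$. Differential operators extend uniquely to localisations, completions and \'etale algebras, so these are $H$-algebras.

An ideal of $A$ is \emph{stable} if it is an $H$-submodule. Products of stable ideals are stable. So are the minimal primes of a reduced Noetherian ring, being kernels of localisation maps. By \eqref{twosided}, so is the annihilator in $A$ of any left or right $H$-module. The \emph{core} of an ideal $\mathfrak a$ is $\{a\mid H(a)\subseteq\mathfrak a\}$, the largest stable ideal contained in $\mathfrak a$.

Let $A$ be reduced and Noetherian. By \cite{MM}, $H_K=\U_K(L_K)$ with $L_K=\Prim(H_K)$, so $H^iH^j\subseteq H^{i+j}$. The \emph{rank} of $H$ on an irreducible component is the rank of $L_K$ there. If $H$ is projective of finite rank, then each $H^n$ is finitely generated, since it has finite rank and lies in a free module. The Galois map $g\otimes h\mapsto g_{(1)}\otimes g_{(2)}h$ is surjective by \eqref{lead}. It is injective because it is so over $K$. Thus $H$ is a left Hopf algebroid.

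\begin{lemma}\label{growth}
Let $A$ be reduced and Noetherian. If the ordered monomials in $h_1,\dots,h_n\in H_\p$ are linearly independent in $\kappa(\p)\otimes_AH$, then $H$ has rank at least $n$ on every component through $\p$.
\end{lemma}
\begin{proof}
By flatness the monomials are independent over $A_\p$. Those of degree at most $N$ lie in $H_\p^{cN}$ for a constant $c$. On a component where $H$ has rank $r$, this module has rank $\binom{cN+r}{r}$.
\end{proof}

\begin{lemma}\label{radical}
Let $A$ be reduced and essentially of finite type. A prime $\p$ that is minimal over a stable ideal $\mathfrak a$ is stable. In particular, the core of a prime is prime.
\end{lemma}
\begin{proof}
We may assume that $A$ is a domain and $\mathfrak a\ne0$. Let $T$ be the local ring of the blow-up of $\mathfrak a$ at a point of codimension one over $\p$, and write $\mathfrak aT=zT$. As $H$ acts on the Rees algebra, it preserves all the $z^nT$. Let $v$ be the valuation attached to a maximal ideal of $\wt T$. A power of $z$ multiplies $\wt T$ into $T$, and $\wt T$ is dense in the valuation ring. So there is a constant $c$ with $v(h(f))\ge v(f)-c$ for all $h\in H$ and all $f$ of large valuation.

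For a nonzero differential operator $u$ on $K$, put $w(u)=\inf_f\bigl(v(u(f))-v(f)\bigr)$. Expand $u$ in $t\partial_t$ and the $\partial_{y_i}$, where $t$ is a uniformiser and the $y_i$ lift a transcendence basis of the residue field. Then $w(u)$ is the least valuation of a coefficient, and it is attained at elements $f$ of arbitrarily large valuation. The associated graded ring is a domain, so $w(uu')=w(u)+w(u')$. Hence $nw(h)=w(h^n)\ge-c$ for all $n$. Therefore $w(h)\ge0$, and the centre $\p$ of $v$ is stable.
\end{proof}

\subsection{Simple algebras}
We call $A$ \emph{simple} if its only stable ideals are $0$ and $A$. Nonzero localisations of simple algebras are simple. In this subsection, rings are excellent and have a dualising complex. The Cohen--Macaulay assertion below adapts an argument of Van den Bergh \cite{VdB}.

\begin{lemma}\label{simple}
Let $(A,\m,\kappa)$ be local and simple.
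\begin{enumerate}
\item Every $H$-module that is finitely generated over $A$ is free over $A$.
\item If $A$ is reduced, then it is a geometrically unibranch Cohen--Macaulay domain, and $A^{\sh}$ is simple.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By conilpotency, the convolution algebra $O=\Hom_A(H,\kappa)$ is local. The homomorphism $t\colon A\to O$, $t(a)(h)=h(a)\bmod\m$, has the core of $\m$ as its kernel, so it is injective. For a module $M$, the map $M\to O\otimes_\kappa M/\m M$, $v\mapsto(h\mapsto hv)$, is $t$-semilinear and takes a minimal generating set to an $O$-basis. So these generators satisfy no relation.

(2) Minimal primes are stable, so $A$ is a domain. An ideal of $A^{\sh}$ that lies in no minimal prime meets $A\setminus0$. The sum of two distinct minimal primes of $A^{\sh}$ would be a proper stable ideal of this kind. So $A^{\sh}$ is a domain, and then it is simple. Finally, $H^i_\m(A)$ is an $H$-module. For $i<\dim A$ its annihilator is nonzero by local duality, hence equal to $A$.
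\end{proof}

\begin{lemma}\label{covers}
Let $A$ be local and Cohen--Macaulay, and let $z\in\m$ be zero or a nonzerodivisor. Assume that $zA$ is stable and that $A/zA$ is reduced and simple. Then the complement of any closed subset of codimension at least two in $\Spec A^{\sh}$ is simply connected.
\end{lemma}
\begin{proof}
The ring $T$ of functions on a finite \'etale cover of the complement is a finite $A^{\sh}$-module and an $H$-module. By Lemma~\ref{simple}, $T/zT$ is free over $A^{\sh}/z$, so $T$ is free over $A^{\sh}$. Its discriminant is a unit in codimension one, hence a unit. Thus the cover is trivial.
\end{proof}

We combine this with Mumford's theorem \cite{Mum}, in the form due to Flenner \cite{Fl1}: \emph{an excellent, strictly henselian, normal local $\mathbb Q$-algebra of dimension two with simply connected punctured spectrum is regular.}

\subsection{Orbits}\label{secorbits}
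Let $A$ be reduced and essentially of finite type, let $H$ have finite rank, and let $x\colon A\to k$ be a rational point with kernel $\m$. The fibre $C_x=H/\m H$ is a coalgebra and a right $H$-module. Its dual $O_x$ is an $H$-algebra via $t\colon A\to O_x$. It is simple, because $(h\varphi)(1)=\varphi(h)$. Let $\bar O_x$ be the quotient of the completion $\wh A$ by the core of its maximal ideal.

The subcoalgebra $\{c\in C_x\mid c\m=0\}$ acts on $C_x$ by left multiplication. It is a conilpotent cocommutative bialgebra over $k$, hence the enveloping algebra of a Lie algebra $\g_x$, the \emph{isotropy algebra}. Lifts of linearly independent elements of $\g_x$ satisfy the hypothesis of Lemma~\ref{growth}, so $\g_x$ is finite-dimensional.

Let $T$ be an Artinian local $k$-algebra with residue field $k$, and let $y\colon A\to T$ lift $x$. An \emph{arrow} with source $y$ is a group-like element $\gamma\in T\otimes_yH$. Its \emph{target} is the homomorphism $y'$ determined by $\gamma a=y'(a)\gamma$. Left multiplication by $\gamma$ is a coalgebra map $T\otimes_{y'}H\to T\otimes_yH$. It is the identity modulo $\m_T$, hence bijective by flatness. So the arrows form a groupoid, and $\gamma$ induces an isomorphism $T\otimes_{y'}M\to T\otimes_yM$ for every $H$-module $M$.

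\begin{lemma}\label{orbit}
We have $O_x\cong\bar O_x[[w_1,\dots,w_s]]$ with $s=\dim\g_x$. As a left $\U_k(\g_x)$-module and right $A$-module, $C_x\cong\U_k(\g_x)\otimes\bar O_x^\vee$, where $\bar O_x^\vee$ is the continuous dual.
\end{lemma}
\begin{proof}
The arrows with constant source $x$ are the points of $\Spf O_x$. The formal group of $\g_x$ acts freely on them, and two arrows lie in the same orbit exactly when their targets agree. By \cite[1.4]{SGA}, the quotient exists as a formal scheme and $\Spf O_x$ is a torsor over it. The target map from the quotient to $\Spf\wh A$ is a monomorphism, hence a closed immersion, so the quotient is $\Spf\bar O_x$. The torsor is trivial because the group is smooth.
\end{proof}

\subsection{A Morita context}\label{seccontext}
Let $A$ be reduced and Noetherian, and let $A\subseteq S\subseteq K$ be a finite extension. Inside $H_K$, put
\begin{align*}
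 P&=SH\cong S\otimes_AH, & \wt H&=\{u\mid uP\subseteq P\}=\{u\mid uS\subseteq P\},\\
 R&=\{b\in S\mid Pb\subseteq P\}, & \cf&=\{b\in S\mid Pb\subseteq\wt H\}.
\end{align*}
Then $\wt H$ is a ring with $S\subseteq\wt H\subseteq P$. It is cut out of $P$ by finitely many left $S$-linear conditions, so its formation commutes with localisation and completion. The set $\cf$ is an ideal of $S$ that lies in $R$ and contains the conductor $(A:S)$. The next argument is modelled on \cite{SS}.

\begin{lemma}\label{morita}
Assume that $\wt H=\U_S(L)$ for a projective $L\subseteq L_K$, and that $\wt H(\cf)=S$. Then $R$ is an $H$-algebra, and $M\mapsto S\otimes_RM$ is a symmetric monoidal equivalence from $RH\jmod$ to $\wt H\jmod$. Its inverse is given by the bimodule $Q=RH\cf\wt H$.
\end{lemma}
\begin{proof}
By \eqref{twosided}, $R$ is stable under $H$, so $RH\cong R\otimes_AH$ is a bialgebroid. Now $PQ=P\cf\wt H$ and $QP=RH\cf H$ are two-sided ideals of $\wt H$ and of $RH$, and both contain $\cf$. By \eqref{twosided}, the first contains $\wt H(\cf)\ni1$, and the second contains the ideal $R\cdot H(\cf)$ of $R$. The latter generates the unit ideal in the finite extension $S$, since $\wt H\subseteq SH$, so it equals $R$. Thus $P$ and $Q$ are mutually inverse bimodules.

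Finally, $P\otimes_{RH}M=S\otimes_RM$. The evident monoidal structure of this functor is $\wt H$-linear, since both coproducts are restrictions of that of $H_K$.
\end{proof}

\subsection{The example $\D_A$}
\begin{lemma}\label{flatD}
Let $A$ be reduced and essentially of finite type. If $\D_A$ is flat over $A$, then it is a connected bialgebroid of finite rank.
\end{lemma}
\begin{proof}
Let $\mathscr P^n$ be the module of principal parts. For $u\in\D_A^n$, the map $a\mapsto ua$ is a differential operator $A\to\D_A$ of order at most $n$. By flatness it is an element $\Delta(u)$ of $\Hom_A(\mathscr P^n,\D_A)=\D^n_A\otimes_A\D_A$. The tensor powers of $\D_A$ embed into those of $\D_K$, from which all the axioms are inherited.
\end{proof}

\section{A regularity criterion}\label{secreg}
In this section and the next, $k=\CC$. Our aim is the following substitute for Mumford's theorem in higher dimensions.

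\begin{theorem}\label{criterion}
Let $A$ be a local domain, essentially of finite type and of dimension at least three. Assume that $\D_A$ is flat over $A$, that $A$ is simple under $\D_A$, and that $\wt A$ is regular over the punctured spectrum of $A$. Then $\wt A$ is regular.
\end{theorem}

We show that a completed Hochschild homology vanishes in low degrees. This forces the dimensions of modules in characteristic $p$ to be divisible by a large power of $p$, and regularity then follows as in Kunz's theorem \cite{Ku}.

\subsection{Passage to a closed point}
By Lemma~\ref{simple}, $A$ is Cohen--Macaulay and $\Spec\wt A\to\Spec A$ is a universal homeomorphism. Let $k'$ be an algebraic closure of the residue field of $A$; abstractly, $k'\cong\CC$. Let $(O,\m)$ be the local ring of $A\otimes_kk'$ at the tautological $k'$-point $x$. It is the local ring of a $k'$-variety at a closed point, of dimension $d$, say. It is Cohen--Macaulay, and its normalisation is the local ring $\wt O=\wt A\otimes_AO$. In particular, $\wh O$ is a domain. It suffices to prove that $\wt O$ is regular.

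We now work over $k'$ and put $D=\D_O=O\otimes_A\D_A$. The core of $\m\wh O$ is zero. Indeed, its minimal primes are stable under $\Der(O)$ \cite{Se}. A nonzero prime with this property contains the Jacobian ideal of $A$; otherwise the quotient, of dimension less than $d$, would have $d$ independent derivations. But a power of the Jacobian ideal cannot lie in the core, as $A$ is simple. So $\bar O_x=\wh O$, and $O$ is simple. We fix
\begin{equation}\label{hc}
 c\in(O:\wt O),\quad h\in D\quad\text{with}\quad h(c)=1.
\end{equation}

\subsection{Vanishing of the isotropy}
\begin{lemma}\label{noiso}
The isotropy algebra $\g_x$ of $D$ is zero.
\end{lemma}
\begin{proof}
By Ado's theorem, $\g_x$ has a faithful finite-dimensional representation $V_0$. Consider the left $D$-module $V=\Hom_{\g_x}(C_x,V_0)$. By Lemma~\ref{orbit} it is a free $\wh O$-module, and evaluation at $1$ identifies $V/\m V$ with $V_0$. If $v\in V$ is killed by $\ker\varepsilon$, then $\g_x$ kills $v(1)$. So it suffices to find a basis of $V$ consisting of such elements.

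Let $\Sigma\subseteq\Spec O$ be the preimage of the closed point of $\Spec A$. It has codimension at least three. Off $\Sigma$, we are on a Cohen--Macaulay variety with smooth bijective normalisation, where $\wt O\otimes_OD=\D(O,\wt O)$ by the Grothendieck--Sato formula of \cite[Section~2]{BN}. Hence $\wt O\otimes_OV$ has an integrable connection off $\Sigma$. In a basis of $V$, it is given by a matrix $\omega$ of reflexive $1$-forms on $\wt O$ with coefficients in $\wh O$.

Choose a resolution $Y\to\Spec\wt O$, an isomorphism off $\Sigma$, whose reduced closed fibre $E$ is a simple normal crossing divisor. On a normal variety that is regular in codimension two, reflexive $1$-forms extend to any resolution \cite{Fl2}. So $\omega$ is regular on the formal completion of $Y$ along $E$. By Lemma~\ref{covers} and proper base change, $E$ has no nontrivial finite \'etale covers, so $H^1(E,\CC)=0$. By Hodge theory, $H^0(E,\Omega^1_E/\text{torsion})=0$ \cite{Fr}. Thus $\omega$ has entries in $\Omega^1_Y(\log E)(-E)$.

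For $n\ge1$, the complex
\[
 \Omega_Y^\bullet(\log E)(-nE)/\Omega_Y^\bullet(\log E)(-(n+1)E)
\]
is acyclic \cite[\S2]{EV}. Suppose that $g$ is a local matrix for which $\eta=dg+\omega g$ has entries in $\Omega_Y^1(\log E)(-nE)$. Then $d\eta=-\omega\wedge\eta$ vanishes in this complex. So there is a correction of $g$, unique in $\mathcal O(-nE)/\mathcal O(-(n+1)E)$, which improves $n$ to $n+1$. Starting with $g=1$, these corrections glue by uniqueness to a solution of $dg+\omega g=0$ on the formal completion. By the theorem on formal functions, $\wt O\otimes_OV$ has a horizontal basis. Its elements $v$ are killed by $\ker\varepsilon$, and they lie in $V$ because $v=h(c)v=h(cv)$.
\end{proof}

Write $O=\amb/I$ with $\amb=k'[x_1,\dots,x_N]_{(x)}$. Put $\W=\D_\amb$ and $G=O\otimes_\amb\W$. This is a perfect right $\W$-module with endomorphism ring $D$.

\begin{lemma}\label{noext}
We have $\RHom_\W(G,G)=D$.
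\end{lemma}
\begin{proof}
A finite free resolution of $O$ over $\amb$ represents $\RHom_\W(G,G)=\RHom_\amb(O,G)$ by a bounded complex of free left $O$-modules. We may take the presentation of $O$ to come from one of $A$. Then the cone of $D\to\RHom_\W(G,G)$ is the base change of a bounded complex of flat $A$-modules. That complex is acyclic on the punctured spectrum, by the case of a smooth bijective normalisation \cite{BN}, \cite[Section~2.2]{Ya}.

It remains to consider the fibre at $x$. As $G/\m G$ is the injective hull of $k'$ over $\amb$, the map on this fibre is $C_x\to\wh O^\vee$. It is bijective by Lemmas~\ref{orbit} and~\ref{noiso}.
\end{proof}

\subsection{Completed Hochschild homology}
Put $\wh D=\wh O\otimes_OD$ and $D^e=D\otimes D^{\mathrm{op}}$, and similarly for $\W$.

\begin{lemma}\label{hh}
We have $\Tor_i^{D^e}(D,\wh D)=0$ for $i<2d$.
\end{lemma}
\begin{proof}
Let $q=N-d$ and $G^*=\RHom_\W(G,\W)$. The source of the evaluation map $G^*\Lotimes_DG\to\W$ is supported on $V(I)$. By Lemma~\ref{noext}, its cone is annihilated by $\RHom_\amb(O,-)$, hence by $\mathrm R\Gamma_I$. So
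\begin{equation}\label{coloc}
 G^*\Lotimes_DG\cong\mathrm R\Gamma_I(\W)
\end{equation}
as complexes of bimodules. Tensoring with $\omega_\amb$ gives $\mathrm R\Gamma_I(\omega_\amb)\cong\omega_O\Lotimes_DG[-q]$. The left side lives in degrees $\ge q$ and the right side in degrees $\le q$. So there is just one local cohomology module, and it is generated by its $I$-socle $\omega_O$.

The right $D$-module $\omega_O$ is simple, because its quotient by a nonzero submodule has nonzero annihilator in the simple algebra $O$. Every nonzero submodule of $H^q_I(\omega_\amb)$ meets the $I$-socle. Therefore $H^q_I(\omega_\amb)$ is simple, and so is the corresponding holonomic left module $M=H^q_I(\amb)$. It agrees with its holonomic dual over the regular locus of $O$, so it is self-dual.

By duality, and since $\wh\amb=\Hom_\amb(\W,k')$, we obtain
\[
 H^j_{\mathrm{dR}}(\wh\amb\otimes_\amb M)\cong\Ext^j_\W(M,\wh\amb)\cong\Tor_j^\amb(k',M)^*.
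\]
This vanishes for $j\ne q$, because $M=\mathrm R\Gamma_I(\amb)[q]$.

By Lemma~\ref{noext}, $\wh D\cong G\Lotimes_\W\wh\W\Lotimes_\W G^*$. Rotating the tensor factors and using \eqref{coloc} gives
\[
 D\Lotimes_{D^e}\wh D\cong\W\Lotimes_{\W^e}\bigl(\wh\amb\otimes_\amb M\otimes_\amb\W\bigr)[-q].
\]
Hochschild homology of $\W$ is computed by the Koszul complex of the $2N$ operators $\mathrm{ad}\,x_i$ and $\mathrm{ad}\,\partial_i$. On $\wh\amb\otimes_\amb M\otimes_\amb\W$, the Koszul homology of the first $N$ operators is $\wh\amb\otimes_\amb M$ in degree $N$, and the others induce the de Rham differential. So $H^j_{\mathrm{dR}}$ contributes in homological degree $2N-j-q$, which is $2d$ for $j=q$.
\end{proof}

We say that an operator has \emph{weight at least $w$} if it lies in $\sum_{i-\nu\ge w}\m^iD^\nu$. These subspaces form a multiplicative filtration, and an operator of weight at least $w$ maps $\m^j$ into $\m^{j+w}$. Weights of tensors are obtained by addition. Let $\mathsf b$ and $\mathsf B$ be the Hochschild and Connes differentials on the normalised Hochschild complex of $D$.

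\begin{lemma}\label{chains}
There are normalised chains $c_1,c_3,\dots,c_{2d-1}$, of the indicated degrees, such that
\[
 \mathsf bc_1-1\qquad\text{and}\qquad\mathsf Bc_{2j-1}+\mathsf bc_{2j+1}\quad(1\le j<d)
\]
are represented by sums of tensors of positive weight.
\end{lemma}
\begin{proof}
Let $\wh C_n$ be the union over $\nu$ of the completions of $(D^\nu)^{\otimes(n+1)}$ at $(x,\dots,x)$. Faces, degeneracies and cyclic permutations extend to these spaces by continuity. The completed bar complex $\wh C_{\bullet+1}$ resolves $\wh D$, by the usual contracting homotopy.

The left and right $\m$-adic topologies on $D^\nu$ agree. So $\wh C_{n+1}=D\otimes_OV_n\otimes_OD$, where $V_n$ is the analogous completion of $O\otimes D^{\otimes n}\otimes O$. As $V_n$ is flat over $O\otimes O$, the resolution is flat over $D^e$. Tensoring it with $D$ gives $(\wh C_\bullet,\mathsf b)$, which is therefore exact in degrees below $2d$ by Lemma~\ref{hh}.

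In the normalisation of $\wh C_\bullet$ we can thus solve $\mathsf bc_1=1$ and then, successively, $\mathsf bc_{2j+1}=-\mathsf Bc_{2j-1}$ for $j<d$. Approximate the $c_j$, and the degenerate chains occurring in these equations, by uncompleted chains. The orders of the operators stay bounded, while the errors lie in an arbitrarily high power of the maximal ideal.
\end{proof}

\subsection{Reduction modulo $p$}
The divisibility in the next proof is reminiscent of the Kac--Weisfeiler conjecture and its analogues \cite{Ti}. We obtain it from the cochains of Cuntz and Quillen \cite{CQ}.

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $V\subseteq D$ be a finite-dimensional subspace containing $1$, $h$, the tensor factors of the chains and error terms in Lemma~\ref{chains}, and all products of two of these. Choose a basis of $V$ that contains $1$ and is adapted to the weight filtration.

Spread out $O$, $\wt O$, $x$, \eqref{hc} and a system of parameters $\underline y$ of $O$ over a smooth $\mathbb Z$-subalgebra $k_0\subseteq k'$. Do the same with the basis of $V$, the expressions that exhibit its weights, and the expansions of the above elements in this basis. We may assume that in all geometric fibres $O$ remains a Cohen--Macaulay domain of dimension $d$, with local normalisation $\wt O$ of unchanged embedding dimension. We may also assume that $\m^{N_0}\subseteq(\underline y)$ and $\wt\m^{N_0}\subseteq\m\wt O$ in all fibres, for a fixed $N_0$.

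For a large prime $p$, choose an injective homomorphism $k_0\to W=W(\overline{\mathbb F}_p)$, and a $k_0$-embedding $W\subseteq k'$. Let $O_p\subseteq\wt O_p$ be the completed local rings of the reduction, and let $O_p^{(p)}\subseteq\wt O_p^{(p)}$ be their subrings of $p$-th powers. Our operators have order less than $p$, so they reduce to elements of $\mathcal E=\End_{O_p^{(p)}}(O_p)$.

Let $X$ be a simple quotient of the $\mathcal E$-module $O_p$, and let $\ell=\dim X$. We claim that $p^d$ divides $\ell$. Choose a basis of $X$ adapted to the images of the $\m^j$. Lift the matrices of the basis elements of $V$ to $W$, keeping zero entries zero and lifting $1$ to $1$. Extend this to a linear map $\rho\colon D\to M_\ell(k')$. Put $\theta(a,b)=\rho(ab)-\rho(a)\rho(b)$ and
\[
 \tau_n(a_0,\dots,a_{2n})=\tr\bigl(\rho(a_0)\theta(a_1,a_2)\cdots\theta(a_{2n-1},a_{2n})\bigr).
\]
These are normalised cochains. They vanish on our error terms, for which the matrix under the trace is strictly triangular.

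Using $\theta(ab,c)-\theta(a,bc)=\rho(a)\theta(b,c)-\theta(a,b)\rho(c)$, the sum $\tau_n\mathsf b(a_0,\dots,a_{2n+1})$ telescopes to
\[
 \tr\bigl(\theta(a_0,a_1)\cdots\theta(a_{2n},a_{2n+1})\bigr)-\tr\bigl(\theta(a_{2n+1},a_0)\cdots\theta(a_{2n-1},a_{2n})\bigr).
\]
Hence $(n+1)\tau_n\mathsf b=\tau_{n+1}\mathsf B$. Applying this repeatedly to Lemma~\ref{chains} gives
\[
 \ell=\tau_0(\mathsf bc_1)=\frac{(-1)^{d-1}}{d!}\,\tau_d(\mathsf Bc_{2d-1}).
\]
Each of the $d$ factors $\theta$ on the right is divisible by $p$, which proves the claim.

Decompose $O_p=\bigoplus M_i^{n_i}$ into indecomposable $O_p^{(p)}$-modules. The simple $\mathcal E$-modules have dimensions $n_i$, and $\sum n_i\operatorname{rk}M_i=p^d$. By the claim, $O_p=M^{p^d}$ with $M$ of rank one. Thus $\mathcal E$ is a matrix algebra over its centre $Z=\End(M)\subseteq\wt O_p^{(p)}$.

For $b\in\wt O_p$ we have $b^p=h(cb^p)\in O_p$ by \eqref{hc}. Therefore $Z=\wt O_p^{(p)}\subseteq O_p$. Evaluation at $1$ splits the inclusion $O_p\subseteq\mathcal E$ of $Z$-modules, so $O_p$ is free over $Z$. If $b\in\wt\m$, then $cb^p\in\m^{\lfloor p/N_0\rfloor}$, so $b^p\in(\underline y)$ because $p$ is large.

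We conclude in the manner of \cite{KL}. The $Z$-module $O_p/(\underline y)$ is a nonzero vector space over the residue field, and the Koszul complex is a finite free resolution of it. So $Z\cong\wt O_p$ is regular, and hence so is $\wt O$.
\end{proof}

\section{The simple case}\label{secsimple}
We now determine $H$ when $A$ is local and simple. The notation is that of Section~\ref{seccontext} with $S=\wt A$.

\begin{theorem}\label{thmsimple}
Let $A$ be local, reduced, essentially of finite type and simple, and let $H$ be projective of finite rank. Then $\wt A$ is regular and $\wt H=\U_{\wt A}(L)$ for a free Lie--Rinehart algebra $L$.
\end{theorem}

Whenever this conclusion holds, Lemma~\ref{morita} applies. Indeed, for $0\ne c\in(A:\wt A)$ there is $h$ with $h(c^2)=1$, and $hc\in\wt H$. Moreover $R=A$ by Lemma~\ref{simple}(1).

We argue by induction on $e=\dim A$; the case $e=0$ is \cite{MM}. By Lemma~\ref{simple}, $A$ is Cohen--Macaulay and its normalisation is a universal homeomorphism. We write $U$ for both punctured spectra.

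\subsection{Dimensions one and two}
Let $e=1$. Then $\wt A$ is a discrete valuation ring, so $\wt H$ is flat. For generators $b_1,\dots,b_s$ of $\wt A$ over $A$, it is the kernel of $P\to(H_K/P)^s$, $u\mapsto(ub_i)_i$. If $u\in\wt H$, then
\[
 \Delta(u)(b\otimes b')=\Delta(ubb')\in P\otimes_{\wt A}P\qquad(b,b'\in\wt A).
\]
Tensoring the kernel description first with $P$ and then with $\wt H$ gives $\Delta(u)\in\wt H\otimes_{\wt A}\wt H$. So $\wt H$ is a connected bialgebroid. Its graded pieces are finitely generated and torsion-free, and \cite{MM} applies.

Let $e\ge2$. Since $P=\Gamma(U,P)$, also $\wt H=\Gamma(U,\wt H)$. The module $L=\wt H\cap L_K$ is finitely generated and reflexive. By induction, $L$ is locally free on $U$ and $\wt H$ is its enveloping algebra there. If $L$ is free, then $\U_{\wt A}(L)$ is free as well, so it equals $\wt H$. It therefore suffices to show that $\wt A$ is regular and $L$ is free.

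For $e=2$, regularity follows from Lemma~\ref{covers} and Mumford's theorem, and reflexive modules are then free. From now on $e\ge3$.

\subsection{Regularity of the normalisation}
\begin{lemma}\label{image}
The image $\bar H$ of $H$ in $\D_A$ is flat over $A$.
\end{lemma}
\begin{proof}
Let $\g_K\subseteq L_K$ be the kernel of the anchor, with the adjoint action of $H_K$, and let $\g=H\cap\g_K$. From $h\xi=(h_{(1)}\cdot\xi)h_{(2)}$ and \eqref{lead} we get $h\cdot\xi\in H\xi H$. So $\g$ is a finitely generated $A$-module with an action of $H$, hence free. As $H$ is projective, there is an $A$-linear map $H\to\g$ whose restriction to $\g$ is multiplication by some $a\ne0$.

Let $\p$ be any prime. Extend scalars so that it gives a rational point $x$, and let $\g(x)$ be the fibre of $\g$. We claim that $\g(x)\to\g_x\subseteq C_x$ is injective. Suppose that $\xi_0\ne0$ lies in the kernel. Let $\gamma$ be an arrow over $T$ from $x$ to $y$, and choose $\xi\in T\otimes_y\g$ with $\gamma\cdot\xi=\xi_0$. Then $\gamma\xi=\xi_0\gamma=0$, so $\xi$ vanishes in $T\otimes_yH$. Hence $y(a)\xi=0$. As $\xi$ is part of a basis, $y(a)=0$. This holds for all $\gamma$, so $t(a)=0$ in $O_x$. Then $a$ lies in the core of $\p$, a contradiction.

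By Lemma~\ref{orbit}, $C_x$ is thus free over the enveloping algebra of $\g(x)$. So all fibres of the Chevalley--Eilenberg complex $\bigwedge^\bullet\g\otimes_AH$ are exact in positive degrees, and $H/\g H$ is flat. Being torsion-free and generically equal to $\bar H$, it equals $\bar H$.
\end{proof}

On $U$ we have the monoidal equivalence of Lemma~\ref{morita}; write $\Phi=Q\otimes_{\wt H}-$ for its inverse. Let $N$ be a vector bundle on $U\subseteq\Spec\wt A$ with an action of $L$. Then $\Phi(N)$ is coherent, because $\wt A\otimes_A\Phi(N)=N$ is. It is locally free by Lemma~\ref{simple}. So $\Gamma(U,\Phi(N))$ is an $H$-module that is finitely generated over $A$, and hence free. Therefore
\begin{equation}\label{trivial}
 \text{$\Phi(N)$ and $N$ are trivial vector bundles on $U$.}
\end{equation}
Let $\F\subseteq T_U$ be the image of the anchor of $L$, and let $N=T_U/\F$. The Bott connection makes $N$ an $L$-module, so it is a vector bundle by Lemma~\ref{simple}(1). Thus \eqref{trivial} applies to all $\Sym^nN$, and to the kernel of the anchor.

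On $U$ we have $\D_A=Q\otimes_{\wt H}\D_{\wt A}\otimes_{\wt H}P$. Indeed, the right side is torsion-free and acts on $A$, and each $u\in\D_A$ lies in $Q(PuQ)P$. Filter $\D_{\wt A}$ on $U$ by the $\wt H$-subbimodules $\D^n_{\wt A}\cdot\U(\F)$. The subquotients are $\Sym^nN\otimes\U(\F)$, with the diagonal left action. Since $\Phi$ is monoidal, $\D_A$ acquires a filtration on $U$ with subquotients $\Phi(\Sym^nN)\otimes_A\bar H$. By \eqref{trivial}, these are direct sums of copies of $\bar H$.

By Lemma~\ref{image}, $\Gamma(U,\bar H)=\bar H$ and $H^1(U,\bar H)=0$. So $\D_A=\Gamma(U,\D_A)$ is a union of iterated extensions of flat modules, hence flat. By Theorem~\ref{criterion}, $\wt A$ is regular.

\subsection{Regularity of the foliation}
By \eqref{trivial}, $\F$ is defined by $1$-forms $\omega_1,\dots,\omega_m$ on $\wt A$ that are independent on $U$. Let $\mathfrak j$ be the ideal of coefficients of $\omega_1\wedge\dots\wedge\omega_m$, and suppose that $\mathfrak j\ne\wt A$. Choose nonzero elements $a\in\mathfrak j\cap A$ and $c\in(A:\wt A)$, and $h$ with $h(ca)=1$. Then $u=hc$ acts on $\wt A$, and $u(a)=1$.

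Spread these data out to a smooth variety, and pass to the analytic germ at a general point $y$ of $V(\mathfrak j)$. This locus has codimension $e\ge3$. By Malgrange's singular Frobenius theorem \cite{Mal}, an integrable system that degenerates in codimension at least three is generated by exact forms $df_1,\dots,df_m$. These are dependent at $y$. After a linear change we may assume that $f=f_1$ has a critical point at $y$, with $f(y)=0$.

Consider the ideal of germs
\[
 \mathfrak b=\{g\mid(s+1)gf^s\in\D[s]f^{s+1}\}.
\]
It contains the partial derivatives of $f$, hence $\mathfrak j$. Generically $u$ is a polynomial in vector fields tangent to $\F$, so it commutes with $f$ and preserves $\mathfrak b$. Thus $1=u(a)\in\mathfrak b$, and the Bernstein--Sato polynomial of $f$ is $s+1$. By \cite{BM} this happens only if $df(y)\ne0$, a contradiction.

So $\mathfrak j=\wt A$, and $\F$ is trivial on $U$. On $U$, the bundle $L$ is an extension of $\F$ by a trivial bundle. The extension splits because $H^1(U,\wt A)=0$. Hence $L$ is free, which proves Theorem~\ref{thmsimple}.\qed

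\section{Simultaneous normalisation}\label{secsim}
Let $A$ and $H$ be as in Theorem~\ref{main}. We use the notation of Section~\ref{seccontext} with $S=A^{\sn}$, and verify the hypotheses of Lemma~\ref{morita}.

\begin{theorem}\label{thmsn}
We have $\wt H=\U_S(L)$ for a finitely generated projective $L$, and $\wt H(\cf)=S$.
\end{theorem}

Both assertions are insensitive to extensions of the ground field. Since $H$ is countably generated, it is defined over a countable field. We may therefore assume that $k=\CC$. We use that seminormality of excellent rings is preserved under completion and adjunction of power series variables \cite{GT}.

\subsection{The source fibres}
Fix a closed point $x$, and let $\q$ be the core of its maximal ideal $\m$. By Lemma~\ref{radical}, $A'=(A/\q)_\m$ is a simple domain. Let $n$ be the rank of $H'=A'\otimes_AH$. By Lemma~\ref{growth} at $\q$,
\begin{equation}\label{rank}
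 \text{$H$ has rank at least $n$ on every component through $x$.}
\end{equation}

\begin{lemma}\label{fibre}
The ring $O_x$ is a complete local Cohen--Macaulay domain with normalisation $\wt O_x\cong k[[v_1,\dots,v_n]]$.
\end{lemma}
\begin{proof}
It is complete and Noetherian by Lemma~\ref{orbit}. Form $\wt H'\subseteq P'$ for $H'$ and $\wt A'$, and take $c\ne0$ in the conductor, so that $P'c\subseteq\wt H'$. By Theorem~\ref{thmsimple}, restriction of functionals is a homomorphism
\[
 O_x=\Hom_{\wt A'}(P',k)\to\Hom_{\wt A'}(\wt H',k)=k[[v_1,\dots,v_n]].
\]
Its kernel and cokernel are killed by $t(c)$, which is not nilpotent. The elements killed by a power of $t(c)$ form a proper stable ideal of the simple algebra $O_x$. So the map is injective, finite and birational. Now apply Lemma~\ref{simple}.
\end{proof}

\subsection{Families of source fibres}
Let $\wh S$ be the completion of $S$ at $x$. Let $T$ be a reduced complete Noetherian local ring with residue field $\kappa$ and a local homomorphism $\wh S\to T$. Put
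\[
 \Gamma_T=\Hom_A(H,T).
\]
This is an $H$-algebra via $t$, and $H$ acts $T$-linearly. Since $H$ is free at $x$, the $T$-module $\Gamma_T$ is a product of copies of $T$. So $\Gamma_T$ is a complete Noetherian local ring, flat over $T$, with closed fibre $O_x\wh\otimes\kappa$. This fibre is again a simple Cohen--Macaulay domain, with normalisation $\kappa[[v]]$.

A \emph{simultaneous normalisation} over $T$ is a finite extension $\wt\Gamma_T$ of $\Gamma_T$ in its total ring of fractions that is flat over $T$ and whose closed fibre is the normalisation of $O_x\wh\otimes\kappa$. It is then isomorphic to $T[[v_1,\dots,v_n]]$.

\begin{lemma}\label{dvr}
If $T$ is a discrete valuation ring, then the normalisation $\wt\Gamma$ of $\Gamma=\Gamma_T$ is a simultaneous normalisation.
\end{lemma}
\begin{proof}
Let $z$ be a uniformiser. The ring $\Gamma$ is a Cohen--Macaulay domain, regular at the prime $(z)$. A nonzero stable ideal with $z$-torsion-free quotient has nonzero image in $\Gamma/z$, so it is the unit ideal. Hence $\Gamma[1/z]$ is simple, and so geometrically unibranch at every prime.

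Let $\sigma\ni z$ be a prime of height two. Normalisation is a universal homeomorphism over the punctured spectrum of $\Gamma_\sigma$. By Lemma~\ref{covers} and Mumford's theorem, $\wt\Gamma_\sigma$ is regular. The same argument over $T[\sqrt z]$ shows that the normal ring $\wt\Gamma_\sigma[\sqrt z]$ is regular. So $z$ is not in the square of the maximal ideal. Thus the divisor $Y_0=V(z)$ in $Y=\Spec\wt\Gamma$ is reduced and regular in codimension one, and its normalisation $\wt Y_0$ is regular.

We finish with an argument of the kind used in \cite{Ko}. Let $\pi\colon Y'\to Y$ be a resolution on which the strict transform $Y_0'$ is regular. Grauert--Riemenschneider vanishing holds in this setting \cite{Mur}, so $R^1\pi_*\omega_{Y'}=0$. Hence the residue map
\[
 \pi_*\omega_{Y'}(Y_0')\to\pi_*\omega_{Y_0'}=\omega_{\wt Y_0}
\]
is surjective. Its source lies in $\omega_Y(Y_0)$. Lift a generator of $\omega_{\wt Y_0}$ to a section $\eta$. The zero divisor of $\eta$ contains no point of codimension at most one in $Y_0$, so it is empty. Therefore $\eta$ generates $\omega_Y(Y_0)$, and $\mathcal O_Y\to\mathcal O_{\wt Y_0}$ is surjective.
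\end{proof}

\begin{proposition}\label{simnorm}
A simultaneous normalisation is unique if it exists, and it exists over $\wh S$.
\end{proposition}
\begin{proof}
We may assume $n\ge1$. Lifting a system of parameters makes $\Gamma_{\wh S}$ finite and free over $\wh S[[u_1,\dots,u_n]]$. The discriminant $\delta$ is nonzero on the closed fibre. After a linear change of variables, Weierstrass preparation shows that $F_T=\delta^{-1}\Gamma_T/\Gamma_T$ is finite and free over $\Lambda_T=T[[u_2,\dots,u_n]]$, compatibly with changes of $T$.

A simultaneous normalisation is free over $T[[u_1,\dots,u_n]]$, so taking traces shows that it lies in $\delta^{-1}\Gamma_T$. The quotient $\delta^{-1}\Gamma_T/\wt\Gamma_T$ is flat over $T$, and its closed fibre is zero or Cohen--Macaulay of dimension $n-1$. So $\wt\Gamma_T/\Gamma_T$ is a direct summand of $F_T$ lifting $\wt O_x/O_x$. Relative to a fixed splitting of $F_{\wh S}$, it is the graph of a matrix $\mu_T$ over $\Lambda_T$. If $T$ is normal, $\wt\Gamma_T$ must be the normalisation. Passing to the normalisations of the components of $T$ proves uniqueness in general.

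Next we prove existence over a normal domain $T$ that is not a field. Let $V$ be the completion of a discrete valuation ring of $\Frac T$ dominating $T$. The normalisation of $\Gamma_T$ defines a subspace of $F_T\otimes\Frac\Lambda_T$. This subspace can be computed from the $\delta$-adic completion of $\Gamma_T\otimes_{\Lambda_T}\Frac\Lambda_T$, a product of reduced complete local rings of dimension one. Normalisation of such rings commutes with completed extension of the field $\Frac\Lambda_T$. So the extension of our subspace to $\Frac\Lambda_V$ is the graph of the matrix $\mu_V$ given by Lemma~\ref{dvr}.

Hence the entries of $\mu_V$ are fractions $g/g'$ with $g,g'\in\Lambda_T$, independent of $V$. Their power series coefficients are the unique solution of a linear system over $\Frac T$, so they lie in $\Frac T\cap V$. A normal Noetherian local domain is the intersection of the discrete valuation rings of its fraction field that dominate it. So the coefficients lie in $T$. The resulting matrix defines a submodule of $\delta^{-1}\Gamma_T$ that is $T$-flat with the correct closed fibre. It is closed under multiplication, since this can be checked over $V$.

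Finally, let $\prod T_i$ be the normalisation of $\wh S$. By uniqueness, $\mu_{T_i}$ and $\mu_{T_j}$ agree over $(T_i\otimes_{\wh S}T_j)_{\mathrm{red}}$. In characteristic zero, the elements of $\prod T_i$ with this property form the seminormalisation \cite{Man}. So the matrix is defined over $\wh S$, and it gives a simultaneous normalisation as before.
\end{proof}

\subsection{The Lie--Rinehart algebra}
\begin{proof}[Proof of Theorem~\ref{thmsn}]
Write $\Gamma\subseteq\wt\Gamma$ for the simultaneous normalisation over $\wh S$. Put $\wh P=\wh S\otimes_SP$, and let $\wh K$ be the total ring of fractions of $\wh S$.

\emph{Step 1: distributions on $\wt\Gamma$.} Evaluation at $1$ is an augmentation $\Gamma\to\wh S$. Every geometric fibre of the finite $\wh S$-algebra $\wt\Gamma\otimes_\Gamma\wh S$ has exactly one point. At the closed point this is clear. At any other prime, take a discrete valuation ring $T$ whose generic point maps to it, and recall that $\Gamma_T[1/z]$ is geometrically unibranch. As $\wh S$ is seminormal, the augmentation extends uniquely to $\wt\Gamma$. Write $\wt\Gamma=\wh S[[v_1,\dots,v_n]]$ with the $v_i$ in its kernel.

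The dual $H_{\wh K}^*$ of $H_{\wh K}=\wh K\otimes_AH$ is a product of power series rings over fields. It contains $\Gamma$, with $\delta$ as a nonzerodivisor, so by normality it contains $\wt\Gamma$. This gives an injective coalgebra map from $H_{\wh K}$ to the continuous dual of $\wh K[[v]]$. Both are symmetric coalgebras, and by \eqref{rank} the map is bijective. Therefore
\[
 \mathcal H=\{u\in H_{\wh K}\mid\varphi(u)\in\wh S\text{ for all }\varphi\in\wt\Gamma\}\subseteq\wh P
\]
is the symmetric coalgebra on a free $\wh S$-module $L_x$ of rank $n$.

The ring $\wt\Gamma$ is seminormal and contains $t(A)$. So it contains $t(S)$, and by continuity $t(\wh S)$. Since $\varphi(ub)=(t(b)\varphi)(u)$, we get $\mathcal H\wh S\subseteq\mathcal H$, and hence $\mathcal H\wh P\subseteq\wh P$.

\emph{Step 2: $\mathcal H$ is an enveloping algebra.} An element $\xi\in L_x$ preserves $\wh S$, and defines a derivation of $\Gamma$ by
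\[
 (\xi^\natural\varphi)(u)=\xi(\varphi(u))-\varphi(\xi u).
\]
The automorphism $\exp(\epsilon\xi^\natural)$ of $\Gamma[[\epsilon]]$ covers an automorphism of $\wh S[[\epsilon]]$. By the uniqueness in Proposition~\ref{simnorm}, it preserves $\wt\Gamma[[\epsilon]]$. So $\xi^\natural$ preserves $\wt\Gamma$, which means that $\xi\mathcal H\subseteq\mathcal H$. The ordered monomials in a basis of $L_x$ thus lie in $\mathcal H$, and their leading terms show that they form a basis. Hence $\mathcal H=\U_{\wh S}(L_x)$.

\emph{Step 3: comparison with $\wt H$.} The image of $t\colon\wh S\to\wt O_x$ is the quotient of $\wh S$ by the core of its maximal ideal for $\mathcal H$. It is a complete local domain in which no nonzero proper ideal is stable under all derivations, so it is regular \cite{Se}. It is finite over $\bar O_x$. By Lemma~\ref{orbit}, $\wt O_x$ is a power series ring in the $w_i\in O_x$ over the normalisation of $\bar O_x$. So the image is this normalisation, and $\wt O_x=O_x\cdot t(S)$. By Nakayama's lemma, $\wt\Gamma=\Gamma\cdot t(S)$, that is,
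\[
 \mathcal H=\{u\mid uS\subseteq\wh P\}=\wh S\otimes_S\wt H.
\]
This holds for every $x$. By faithful flatness, $\wt H$ is closed under $\Delta$ and has finitely generated projective graded pieces. By \cite{MM}, $\wt H=\U_S(L)$.

\emph{Step 4: the ideal $\cf$.} We also have $\wt\Gamma=t(\wh S)[[v]]$. The derivations $\xi^\natural$ kill $t(\wh S)$ and span the $\partial/\partial v_i$ in this presentation. They preserve the conductor $(\Gamma:\wt\Gamma)$, which is therefore generated by elements of $t(\wh S)$. As it contains $\delta$, it contains some $t(b)$ with nonzero image in $\wt O_x$. Then $\wh Pb\subseteq\mathcal H$, and $b$ lies outside the core of the maximal ideal. In particular, $b$ is a nonzerodivisor.

So $\wh P$ is isomorphic to a left ideal of the Noetherian ring $\mathcal H$, and $P_x$ is finitely generated over $\wt H_x$. The ideal $\cf_x=\{b\in S_x\mid P_xb\subseteq\wt H_x\}$ is then the right annihilator of a finitely generated $S_x$-subbimodule of $H_K/\wt H$ at $x$, so its formation commutes with completion. Thus $\wt H_x(\cf_x)=S_x$.

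It remains to see that $\cf_x$ is the localisation of $\cf$. Choose a nonzerodivisor $f\in(A:S)$. For each associated prime of $fS$, choose a closed point $x_i$ in its closure and a nonzerodivisor $b_i\in S$ that lies in $\cf_{x_i}$. Put $b=\prod b_i$. The inclusion $Pb\subseteq\wt H$ holds over $S[1/f]$ and at these primes, hence everywhere, because $\wt H$ is projective. So $P$ is finitely generated over $\wt H$, and the formation of $\cf$ commutes with localisation.
\end{proof}

\section{Descent}\label{secdesc}
Theorem~\ref{thmsn} and Lemma~\ref{morita} give the desired equivalence for $R\otimes_AH$, where $A\subseteq R\subseteq A^{\sn}$. We descend it to $A$ by deformation and patching. Here $k$ is again arbitrary, and finitely generated bases need not be reduced.

\subsection{Smooth models}
Let $Q$ be a cocommutative coalgebra in $H\jmod$ that is a finitely generated projective generator. Then $F=\Hom_H(Q,-)$ is exact and lax symmetric monoidal, and $B=F(A)$ is a commutative algebra.

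\begin{definition}
We call $Q$ a \emph{smooth model} over $A$ if
\begin{enumerate}
\item[(a)] the maps $F(M)\otimes_BF(N)\to F(M\otimes_AN)$ are bijective,
\item[(b)] $B$ is finitely generated, and $F$ takes modules that are finite over $A$ to modules that are finite over $B$, and
\item[(c)] the $B$-coalgebra $F(Q)$, coaugmented by $\mathrm{id}_Q$, is the symmetric coalgebra on a finitely generated projective module $L$.
\end{enumerate}
\end{definition}

By (a), $F(Q)=\End_H(Q)^{\mathrm{op}}$ is a bialgebroid over $B$, and $F$ is a symmetric monoidal equivalence onto its category of modules. By (c) and \cite{MM}, this bialgebroid is $\U_B(L)$. Conversely, by Yoneda's lemma, the equivalence of Lemma~\ref{morita} comes from a smooth model over $R$. If $T$ is an $H$-algebra that is finite over $A$, then $T\otimes_AQ$ is a smooth model over $T$, with base $F(T)$.

By right exactness, it suffices to check (a) for $N=Q$. If $F(Q)$ is flat over $B$, both sides are then exact in $M$.

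\subsection{Deformation and patching}
\begin{lemma}\label{deform}
Let $J$ be a nilpotent stable ideal. Every smooth model $Q_0$ over $A_0=A/J$ lifts to $A$, and every isomorphism between the reductions of two smooth models lifts.
\end{lemma}
\begin{proof}
We may assume $J^2=0$. Lift $Q_0$ to a finitely generated projective generator $Q$. By projectivity and symmetrisation, lift its coproduct to a cocommutative one. Since $Q$ is flat over $A$, the failure of coassociativity is a Harrison $3$-cocycle in the complex
\[
 \Hom_H(Q_0,J\otimes Q_0^{\otimes\bullet})=F(J)\otimes_{B_0}\Sym(L_0)^{\otimes\bullet}.
\]
This is the cobar complex of a symmetric coalgebra, with cohomology $F(J)\otimes\bigwedge^\bullet L_0$. Its Harrison subcomplex is a direct summand \cite{Ba} and has no cohomology in degrees $\ge2$. So the lift can be made coassociative. Two lifts differ by a symmetric $2$-cocycle, hence by an automorphism of $Q$ that is the identity on $Q_0$. Lift the unit of $B_0$ to an idempotent $e\in F(A)$. Then $(e\otimes\mathrm{id})\Delta$ is an idempotent automorphism of $Q$, so $e$ is a counit.

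The algebra $B$ is a square-zero extension of $B_0$ by $F(J)$. By (a) for $Q_0$, we have $F(J)\otimes_{B_0}F(Q_0)=F(JQ)$. Hence $B_0\otimes_BF(Q)=F(Q_0)$, and $F(Q)$ is flat by the local criterion, so projective. Now (a) and (b) follow by filtering $M$ by $JM$.

The coalgebra $F(Q)$ is conilpotent, as its reduction is. Lift the projection $F(Q_0)\to L_0$ to a map $F(Q)\to L$ that kills $\mathrm{id}_Q$, where $L$ is a projective lift of $L_0$. The induced coalgebra map $F(Q)\to\Sym(L)$ is bijective modulo $F(J)$, hence bijective.
\end{proof}

\begin{lemma}\label{patch}
Let $A\subseteq R$ be a finite extension of $H$-algebras with conductor $\ff$. Smooth models over $R$ and over $A/\ff$ that are isomorphic over $R/\ff$ come from a smooth model over $A$.
\end{lemma}
\begin{proof}
The ideal $\ff$ is stable, being the annihilator of $R/A$. By flatness, $H$ is the fibre product of its base changes to $R$ and $A/\ff$ over $R/\ff$. Milnor patching \cite[\S2]{Mi} gives a finitely generated projective $H$-module $Q$. Its trace ideal contains $\ff^2$ and maps onto $H/\ff H$, so $Q$ is a generator. The tensor powers of $Q$ are flat over $A$, hence are fibre products as well. So the coalgebra structures patch.

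As $F$ is exact, $B=F(R)\times_{F(R/\ff)}F(A/\ff)$ is again a Milnor square, and $F(Q)$ is obtained by patching over it. The same holds for the terms and subquotients of its primitive filtration. So these are projective, and $F(Q)$ is conilpotent. A projection onto the primitive elements that kills $\mathrm{id}_Q$ defines a coalgebra map $F(Q)\to\Sym(L)$. It is bijective over both corners, which gives (c).

The module $F(R)/B=F(R/A)$ is finite over $F(A/\ff)$. So $F(R)$ is finite over $B$, and $B$ is finitely generated by the Artin--Tate lemma. Conditions (a), for $N=Q$, and (b) hold if $M$ is a module over $R$ or over $A/\ff$. They follow for all $M$, because the kernel and cokernel of $\ff\otimes_AM\to M$ are killed by $\ff$.
\end{proof}

\subsection{Proof of the structure theorem}
\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{thmsn} and Lemma~\ref{morita}, there is a smooth model over $R$ with base $S$. We show that for every stable ideal $\mathfrak b$ of $R$, each smooth model over $R'=R/\mathfrak b$ descends to $A'=A/(\mathfrak b\cap A)$. We use induction on $\dim R'$, starting from the zero ring.

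Suppose that $R'$ is reduced. The extension $A'\subseteq R'$ is subintegral, hence birational, so its conductor $\ff$ satisfies $\dim R'/\ff<\dim R'$. The claim follows from the induction hypothesis and Lemma~\ref{patch}.

In general the nilradicals are stable, by Lemma~\ref{radical}. Descend the model from $R'_{\mathrm{red}}$ to $A'_{\mathrm{red}}$, and lift it to $A'$ by Lemma~\ref{deform}. By the same lemma, its base change to $R'$ is isomorphic to the given model.

Taking $\mathfrak b=0$ gives a smooth model over $A$, with $B=F(A)\subseteq F(R)=S$. This extension is finite. The multiplication map $S\otimes_BS=F(R\otimes_AR)\to S$ has nilpotent kernel, because $R\otimes_AR\to R$ does. So $B\subseteq S$ is subintegral and $B^{\sn}=S$. If $A$ is seminormal, then $\wt H=H$, and Theorem~\ref{thmsn} gives the last assertion.
\end{proof}

\section{Application to differential operators}\label{secdiff}
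For $H=\D_A$ no descent is needed. The reason is Lipman's theorem \cite{Li}: a reduced local algebra, essentially of finite type in characteristic zero, is normal if its module of derivations is free.

\begin{proof}[Proof of Theorem~\ref{maindiff}]
Assume (1). By Lemma~\ref{flatD}, $H=\D_A$ is connected, hence a left Hopf algebroid, and Theorem~\ref{thmsn} applies.

We claim that $R=A$. Otherwise, let $\q$ be a minimal prime of the conductor $(A:R)$. It is stable by Lemma~\ref{radical}, and so is the prime of $R$ above it. Since $R\cdot H(\cf)=R$, that prime does not contain $\cf$. Therefore $P_\q=\wt H_\q$ is a symmetric coalgebra over $S_\q$. Choose a linear map $H_\q\to A_\q^n$ that kills $1$ and is bijective on the primitive elements of the closed fibre. The induced coalgebra map $H_\q\to\Sym(A_\q^n)$ becomes bijective over $S_\q$. So it is bijective on all fibres, hence bijective. Thus $\Der(A_\q)=\Prim(H_\q)$ is free and $A_\q$ is normal, a contradiction.

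So $P$ and $Q$ are inverse bimodules for $\wt H$ and $\D_A$. They map $A$ to $S$ and $S$ to $A$, respectively. If $u\in\D_S$, then $QuP\subseteq\D_A$, so $u\in P(QuP)Q\subseteq\wt H$. Hence $\D_S=\wt H$, and $\Der(S)=L$ is projective. By Lipman's theorem, $S=\wt A$. If $u\in\D(\wt A,A)$, then $uP\subseteq\D_A$, so $u\in(uP)Q\subseteq Q$. Thus $\D(\wt A,A)=Q$, which is projective over $\D_A$ and hence over $A$. This proves (2) and the assertions that follow it.

Conversely, under (2) the left module $\D_A$ is a direct summand of a finite direct sum of copies of $\D(\wt A,A)$. This gives (1).

Suppose that (2) holds and that $\wt A$ is smooth. On each connected component, $\D_{\wt A}$ is a simple ring, hence so is $\D_A$. Then $A$ is simple on that component, and Lemma~\ref{simple} gives (3).

Finally, assume (3). By \cite[Section~2]{BN}, the functor sending $M$ to the differential operators $A\to M$ is exact. Let $j\colon A\to\mathscr P^n$ be the universal operator of order $n$, and choose $b_i\in A$ such that the $j(b_i)$ generate $\mathscr P^n$. By exactness, $j=\sum_ie_i(-)j(b_i)$ with $e_i\in\D_A$. Hence
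\begin{equation}\label{locproj}
 u=\sum_iu(b_i)e_i\qquad\text{for all }u\in\D_A^n.
\end{equation}
So $\D_A$ is locally projective, in particular flat and Mittag-Leffler. Being countably generated, it is projective \cite{RG}.
\end{proof}

\begin{remark}
Property \eqref{locproj} is the $R(A)$-local projectivity of \cite{KM}. Mahaman \cite{Mah} left open whether it is necessary for $\D_A$ to be a bialgebroid. The normal surface with free tangent sheaf from \cite{OAI} shows that it is not. There $\D_A=\U_A(\Der(A))$, while all derivations map $A$ into the maximal ideal $\m$ of a singular point. So \eqref{locproj} would place the nonzero free summand $\Der(A)$ inside $\m\D_A$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Ar} M.~Artin, \emph{Versal deformations and algebraic stacks}, Invent. Math. 27 (1974).
\bibitem{Ba} M.~Barr, \emph{Harrison homology, Hochschild homology and triples}, J. Algebra 8 (1968).
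\bibitem{BN} D.~Ben-Zvi and T.~Nevins, \emph{Cusps and $\mathcal D$-modules}, J. Amer. Math. Soc. 17 (2004).
\bibitem{BM} J.~Brian\c{c}on and Ph.~Maisonobe, \emph{Caract\'erisation g\'eom\'etrique de l'existence du polyn\^ome de Bernstein relatif}, in: Algebraic geometry and singularities, Progr. Math. 134, 1996.
\bibitem{CQ} J.~Cuntz and D.~Quillen, \emph{Cyclic homology and nonsingularity}, J. Amer. Math. Soc. 8 (1995).
\bibitem{Dr} S.~Druel, \emph{The Zariski--Lipman conjecture for log canonical spaces}, Bull. Lond. Math. Soc. 46 (2014).
\bibitem{EV} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, Birkh\"auser, 1992.
\bibitem{Fl1} H.~Flenner, \emph{Reine lokale Ringe der Dimension zwei}, Math. Ann. 216 (1975).
\bibitem{Fl2} H.~Flenner, \emph{Extendability of differential forms on non-isolated singularities}, Invent. Math. 94 (1988).
\bibitem{Fr} R.~Friedman, \emph{Global smoothings of varieties with normal crossings}, Ann. of Math. 118 (1983).
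\bibitem{SGA} P.~Gabriel, \emph{\'Etude infinit\'esimale des sch\'emas en groupes: groupes formels}, SGA~3, Expos\'e VII$_{\mathrm B}$.
\bibitem{GK} P.~Graf and S.~Kov\'acs, \emph{An optimal extension theorem for 1-forms and the Lipman--Zariski conjecture}, Doc. Math. 19 (2014).
\bibitem{GT} S.~Greco and C.~Traverso, \emph{On seminormal schemes}, Compositio Math. 40 (1980).
\bibitem{KL} J.~Koh and K.~Lee, \emph{Some restrictions on the maps in minimal resolutions}, J. Algebra 202 (1998).
\bibitem{Ko} J.~Koll\'ar, \emph{Flatness criteria}, J. Algebra 175 (1995).
\bibitem{KM} U.~Kr\"ahmer and M.~Mahaman, \emph{The ring of differential operators on a monomial curve is a Hopf algebroid}, arXiv:2405.08490.
\bibitem{Ku} E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. 91 (1969).
\bibitem{Li} J.~Lipman, \emph{Free derivation modules on algebraic varieties}, Amer. J. Math. 87 (1965).
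\bibitem{Mah} M.~Mahaman, \emph{The ring of differential operators on a nodal curve is not a bialgebroid}, arXiv:2605.18568.
\bibitem{Mal} B.~Malgrange, \emph{Frobenius avec singularit\'es, 2. Le cas g\'en\'eral}, Invent. Math. 39 (1977).
\bibitem{Man} M.~Manaresi, \emph{Some properties of weakly normal varieties}, Nagoya Math. J. 77 (1980).
\bibitem{Mi} J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Princeton University Press, 1971.
\bibitem{MM} I.~Moerdijk and J.~Mr\v{c}un, \emph{On the universal enveloping algebra of a Lie algebroid}, Proc. Amer. Math. Soc. 138 (2010).
\bibitem{Mu} J.~Muhasky, \emph{The differential operator ring of an affine curve}, Trans. Amer. Math. Soc. 307 (1988).
\bibitem{Mum} D.~Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961).
\bibitem{Mur} T.~Murayama, \emph{Relative vanishing theorems for $\mathbf Q$-schemes}, Algebr. Geom. 12 (2025).
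\bibitem{OAI} OpenAI, \emph{A singular normal affine surface with free tangent sheaf}, preprint, 23 September 2026.
\bibitem{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).
\bibitem{Se} A.~Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. 89 (1967).
\bibitem{SS} S.~P.~Smith and J.~T.~Stafford, \emph{Differential operators on an affine curve}, Proc. London Math. Soc. 56 (1988).
\bibitem{Sw} M.~E.~Sweedler, \emph{Groups of simple algebras}, Publ. Math. IH\'ES 44 (1974).
\bibitem{Ti} A.~Tikaradze, \emph{An analogue of the Kac--Weisfeiler conjecture}, arXiv:1007.2387.
\bibitem{VdB} M.~Van den Bergh, \emph{Differential operators on semi-invariants for tori and weighted projective spaces}, Lecture Notes in Math. 1478, 1991.
\bibitem{Ya} H.~Yang, \emph{On the derived ring of differential operators on a singularity}, arXiv:2110.03100.
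\end{thebibliography}
\end{document}
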